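\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Factorization and Heat Cost of Dephasing in an Arbitrary Thermal Bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bath of harmonic oscillators, the decoherence factor is a product of a vacuum part and a thermal part, both fixed by the quanta deposited in the bath. We extend this factorization to every time-reversal invariant thermal bath, at any coupling strength, as long as each independent part of the bath leaves a squared coherence above $1/2$. We then find the exact minimum heat that such a bath must absorb to reduce a spin echo to a given value. Finally, for every thermal bath and every refocusing pulse sequence of duration $t$, we show that a qubit loses at most $(Q_*t/\hbar)(1+k_BTt/\hbar)$ of its coherence, where $Q_*$ is the largest heat held by the bath during the sequence. The two terms are again of vacuum and thermal origin.
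\end{abstract}

\maketitle

\section{Introduction}

A bath can disturb a quantum system in two ways. It can take away energy, and it can destroy relative phases while the populations stay fixed. The first process is tied to the noise of the bath by the fluctuation-dissipation relation \cite{Callen}. For the second, pure dephasing, one would like a relation of the same generality.

Gao and Sun \cite{GaoSun} gave such a relation for the solvable model of linearly coupled oscillators \cite{Palma}. There the decoherence factor splits into a vacuum factor, fixed by the number of quanta added to the bath, and a thermal factor. Wang and Clerk \cite{WangClerk} related the phase and the modulus of an echo for Gaussian baths or weak coupling. Many real baths, such as strongly coupled fluctuators \cite{Bergli}, are in neither class.

For general baths, Popovic, Mitchison and Goold \cite{Popovic} showed that dephasing heats the bath, and that dephasing without heat is generically equivalent to static classical noise. Lenzarini and Soares-Pinto \cite{Lenzarini} observed numerically in a spin ring that heat and coherence vary in opposite directions, and they proposed a thermodynamic study of echo protocols. Neither work determines how much heat a given loss of coherence requires.

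In this paper we drop the assumptions of harmonicity and weak coupling. We show that the factorization of Ref.~\cite{GaoSun} follows from detailed balance, and we derive the optimal relation between the decay of an echo and the heat. To our knowledge, this is the first quantitative relation between the two that holds for arbitrary baths and couplings.

Section II sets up the model. Section III proves the factorization. Section IV gives the optimal dephasing-dissipation relation for equally spaced pulses. Section V treats arbitrary pulse sequences, and Sec.~VI closes with remarks on related bounds.

\section{General bath for dephasing}

We set $\hbar=k_B=1$ and $\beta=1/T$. The non-demolition Hamiltonian is
\begin{equation}
H=H_S+H_B+GX,\qquad G=\sum_n g_n|n\rangle\langle n|,
\label{model}
\end{equation}
where the $|n\rangle$ are eigenstates of $H_S$. The bath Hamiltonian $H_B$ and the Hermitian bath operator $X$ are arbitrary. The bath starts in $\rho\propto e^{-\beta H_B}$, uncorrelated with the system.

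Until the last part of Sec.~V we take two levels with $g_0=0$ and $g_1=1$. Since $X$ is arbitrary, this is the most general dephasing of a qubit whose bath has equilibrated with the level $|0\rangle$. For oscillators the modulus of the decoherence factor depends only on $g_n-g_m$, so no case of Ref.~\cite{GaoSun} with a thermal bath is lost.

We allow instantaneous pulses that permute the levels. Each initial level then follows a piecewise constant \emph{history} $g(s)$, $0\le s\le t$, and the bath evolves with the propagator $U$ of $H_B+g(s)X$. Apart from a known phase, the coherence between two histories is multiplied by the decoherence factor
\begin{equation}
D=\Tr(\rho\,U'^{\dagger}U).
\end{equation}

We use the standard purification of $\rho$, as in Ref.~\cite{Chenu}. Bath operators are regarded as vectors with $\langle\phi|\psi\rangle=\Tr\phi^\dagger\psi$. Let $\Omega=\rho^{1/2}$ and $L=[H_B,\,\cdot\,]$, and let $X$ act from the left. The unit vector $\psi=U\Omega e^{iH_Bt}$ obeys
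\begin{equation}
i\dot\psi=(L+gX)\psi,\qquad \psi(0)=\Omega,\qquad L\Omega=0,
\label{motion}
\end{equation}
and $D=\langle\psi'|\psi\rangle$.

The spectral distribution of $L$ in $\psi$ is
\begin{equation}
P(w)=\sum_{j,k}\rho_j|\langle k|U|j\rangle|^2\,\delta(w-\epsilon_k+\epsilon_j),
\end{equation}
where $\epsilon_j$ and $\rho_j$ are the energies and populations of the bath. This is the distribution of the energy gained by the bath. Its mean is the heat \cite{Popovic},
\begin{equation}
Q=\langle\psi|L|\psi\rangle=\Tr\,[H_B(U\rho U^\dagger-\rho)].
\end{equation}

We need two standard fluctuation relations \cite{Campisi}. Put $W=e^{iH_Bt}U$. The distribution of $L$ in $W\Omega$ is $P(w)$. By the Kubo-Martin-Schwinger (KMS) condition, its distribution in $W^\dagger\Omega$ is $e^{\beta w}P(-w)$. The latter is normalized, so every history satisfies
\begin{equation}
\int dw\,e^{-\beta w}P(w)=1 .
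\label{J}
\end{equation}
We call the bath \emph{time-reversal invariant} if an antiunitary operator commutes with $H_B$ and $X$. If in addition $g(s)=g(t-s)$, this operator maps $W$ to a time translate of $W^\dagger$. The two distributions then coincide, which gives detailed balance,
\begin{equation}
P(-w)=e^{-\beta w}P(w).
\label{DB}
\end{equation}
Equivalently, at fixed $|w|$ the sign of $w$ has mean $\tanh(\beta|w|/2)$.

The proofs below use only Eqs.~(\ref{motion}), (\ref{J}) and (\ref{DB}). They therefore cover infinite baths in a KMS state \cite{BR}, with $X$ bounded or linear in oscillators with $\langle X^2\rangle<\infty$. They also cover $T=0$, where Eqs.~(\ref{J}) and (\ref{DB}) are replaced by the statement that $P$ is supported on $w\ge0$.

To test sharpness we use a \emph{two-level bath}, with $H_B=\epsilon\sigma_z/2$ and $X$ real. Any symmetric $2\times2$ unitary equals $e^{-i(H_B+X)\tau}$ for some such $X$. If $U$ flips this bath with probability $p$, then $|w|=\epsilon$ with probability $p$, and $w=0$ otherwise.

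\section{Factorizing dephasing beyond harmonic baths}

Consider free decay in a time-reversal invariant bath. The histories are $g=1$ and $g'=0$, so $D=\langle\Omega|\psi\rangle$. Let $p_0$ be the weight of $P$ at $w=0$. Since $L\Omega=0$,
\begin{equation}
|D|^2\le p_0 .
\label{p0}
\end{equation}

Assume first that $|D|^2>1/2$. Then $P=p_0(\delta+r\mu)$, where $r=(1-p_0)/p_0<1$ and $\mu$ is a probability distribution obeying Eq.~(\ref{DB}). Let $S_k=w_1+\dots+w_k$ be a sum of independent steps drawn from $\mu$, and put $c_k=(-1)^{k+1}r^k/k$. The characteristic function $\Theta(u)=\int dw\,e^{-iuw}P(w)$ has the absolutely convergent expansion
\begin{equation}
\ln\Theta(u)=\sum_{k\ge1}c_k\,\E\big[e^{-iuS_k}-1\big].
\label{log}
\end{equation}
This is Cuppens' representation of a distribution with an atom heavier than $1/2$ \cite{Lindner}.

Each $S_k$ inherits detailed balance. We can therefore collect the positive and negative energies in one signed measure on $\omega>0$,
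\begin{equation}
\mathcal N(d\omega)=(1-e^{-\beta\omega})\sum_kc_k\Pr(S_k\in d\omega).
\end{equation}
With $n(\omega)=(e^{\beta\omega}-1)^{-1}$, Eq.~(\ref{log}) becomes
\begin{equation}
\ln\Theta(u)=-\!\int\!\mathcal N(d\omega)\big[1-e^{-i\omega u}+2n(1-\cos\omega u)\big].
\label{LK}
\end{equation}
The phase of $\Theta$ is $-\int\mathcal N(d\omega)\sin\omega u$, so it determines $\mathcal N$ uniquely. Differentiating at $u=0$ gives
\begin{equation}
Q=\int\omega\,\mathcal N(d\omega).
\end{equation}
Thus $\mathcal N$ resolves the heat into quanta, although the bath need have no normal modes. We call $\delta N=\int\mathcal N(d\omega)$ the number of deposited quanta.

In terms of $m_k=\E\sgn S_k$, with $\sgn0=0$, we have
\begin{equation}
\delta N=\sum_kc_km_k,\qquad -\ln p_0=\delta N+\sum_kc_k(1-m_k).
\label{series}
\end{equation}
Both series alternate, so their signs are not evident. We now show that
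\begin{equation}
0\le m_k\le m_{k+1}\le\frac{k+1}{k}\,m_k .
\label{mono}
\end{equation}

Fix the steps $w_1,\dots,w_k$ up to a common sign. By Eq.~(\ref{DB}) the choice with $S_k>0$ is the more probable one, and the two choices are equally probable if $S_k=0$. Hence $\sgn S_k$ has the largest mean among all odd functions of $k$ steps that are bounded by one. Comparing it with $0$, and comparing $\sgn S_{k+1}$ with $\sgn S_k$, gives the first two inequalities.

For the third, let $w$ be one more independent step and define
\begin{align}
K(s)&=\tfrac12\E\big[\sgn(s+w)-\sgn(s-w)\big]\notag\\
&=\tfrac12\E\Big\{\tanh\tfrac{\beta|w|}{2}\big[\sgn(s+|w|)-\sgn(s-|w|)\big]\Big\}.\notag
\end{align}
The second form shows that $K$ is even and nonincreasing in $|s|$. Let $A$ and $A'$ be independent sums of steps. At fixed $|A|$ and $|A'|$ both favor the positive sign, so their signs agree at least as often as they differ. Therefore $\E K(A-A')\ge\E K(A+A')$.

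Reversing the $k+1$ steps one at a time turns $\sgn S_{k+1}$ into its negative. Summing the successive differences gives
\begin{align}
m_{k+1}&=\sum_{i=0}^k\E K(w_1+\dots+w_i-w_{i+1}-\dots-w_k)\notag\\
&\ge(k+1)\,\E K(S_k).
\end{align}
On the other hand,
\begin{equation*}
m_{k+1}-\E K(S_k)=\tfrac12\E\big[\sgn(S_k+w)+\sgn(S_k-w)\big].
\end{equation*}
After averaging over $w$, the right side is the mean of an odd function of $S_k$ bounded by one, so it is at most $m_k$. Hence $m_{k+1}-m_k\le m_{k+1}/(k+1)$, which completes the proof of Eq.~(\ref{mono}).

By Eq.~(\ref{mono}), the terms of both series in Eq.~(\ref{series}) are nonincreasing in modulus, so both sums are nonnegative. Together with Eq.~(\ref{p0}) this gives the factorization
\begin{equation}
|D|=D^{(0)}D^{(T)},\qquad D^{(0)}=e^{-\delta N/2}\le1,
\label{fact}
\end{equation}
where
\begin{equation}
D^{(T)}=\frac{|D|}{\sqrt{p_0}}\exp\Big[-\frac12\sum_kc_k(1-m_k)\Big]\le1 .
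\label{DTgen}
\end{equation}
For a nondegenerate ground state, $m_k=1$ and $p_0=|D|^2$, so $D^{(T)}=1$.

The thermal factor simplifies when $\Omega$ is the only eigenvector of $L$, as in an infinite bath whose correlations decay in time. Then $p_0=|D|^2$ and $\mu$ has no atoms, so $1-m_k=2\Pr(S_k<0)$. It follows that
\begin{equation}
D^{(T)}=\exp\Big[-\int n(\omega)\,\mathcal N(d\omega)\Big].
\label{DT}
\end{equation}

If $H_B$ and $X$ are sums over independent parts, then $D$ and $\Theta$ multiply and $\mathcal N$ adds. We conclude that \emph{the factorization (\ref{fact}), with both factors at most one, holds whenever each independent part of the bath is time-reversal invariant and by itself gives $|D|^2>1/2$. If correlations decay, the thermal factor is given by Eq.~(\ref{DT}).} The total coherence may be arbitrarily small.

As a check, take $X=\sum_j(\xi_ja_j+\text{H.c.})$ for oscillators of frequencies $\omega_j$. Each mode can be split into many weakly coupled copies, so the hypothesis holds at all times. The mode $j$ is displaced by an amplitude of squared modulus
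\begin{equation}
z_j=4|\xi_j|^2\omega_j^{-2}\sin^2(\omega_jt/2),
\label{zj}
\end{equation}
and Eq.~(\ref{LK}) holds with $\mathcal N=\sum_jz_j\delta_{\omega_j}$. We recover $D^{(0)}=e^{-\sum_jz_j/2}$ and $D^{(T)}=e^{-\sum_jz_jn(\omega_j)}$, the result of Ref.~\cite{GaoSun}.

The threshold $1/2$ cannot be lowered. Choose a two-level bath with
\begin{equation*}
e^{-i(H_B+X)t}=e^{-iH_Bt/2}e^{-i\pi\sigma_x/4}e^{-iH_Bt/2}.
\end{equation*}
Then $|D|^2=1/2$ and $\Theta(\pi/\epsilon)=0$, so no representation (\ref{LK}) exists.

\section{Dephasing-dissipation relation}

We next ask how much heat dephasing requires. Free decay requires none, since an $X$ that commutes with $H_B$ dephases the qubit with $Q=0$. This static contribution is removed by an echo, so the question should be put to the echo.

Let the two levels be exchanged at times $\tau,2\tau,\dots$ during a total time $2M\tau$. The Hahn echo is $M=1$. With $V_0=e^{-iL\tau}$ and $V_1=e^{-i(L+X)\tau}$, the final vectors are $\psi=(V_0V_1)^M\Omega$ and $\psi'=(V_1V_0)^M\Omega$. Since $V_0\Omega=\Omega$,
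\begin{equation}
\psi'=V_1(V_0V_1)^{M-1}\Omega,\qquad \psi=V_0\psi' .
\label{shift}
\end{equation}
The two histories thus have the same distribution $P$, and $Q$ is the heat absorbed in the experiment for any initial state of the qubit. Moreover,
\begin{equation}
D=\langle\psi'|e^{-iL\tau}|\psi'\rangle=\Theta(\tau).
\label{echo}
\end{equation}
An ordinary echo therefore acts as the interferometer of Refs.~\cite{Dorner,Mazzola}, applied to the heat that the echo itself produces.

Let the bath be time-reversal invariant. The history of $\psi'$ in Eq.~(\ref{shift}) is symmetric, so Eq.~(\ref{DB}) applies. With $x=\tau|w|$ and averages taken over $P$,
\begin{gather}
1-\operatorname{Re}D=\E(1-\cos x),\qquad Q=\E\,q(x),\notag\\
q(x)=\frac x\tau\tanh\frac{\beta x}{2\tau}.
\end{gather}
Define $F$ on $[0,2]$ by $F(1-\cos x)=q(x)$ for $0\le x\le\pi$. Because $q$ increases, $q(x)\ge F(1-\cos x)$ for all $x\ge0$. Jensen's inequality then gives
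\begin{equation}
Q\ge\check F(1-\operatorname{Re}D),
\label{jensen}
\end{equation}
where $\check F$ is the largest convex function below $F$.

To find $\check F$, put $b=2\tau/\beta$ and $x=by$. Then
\begin{equation*}
F'=\frac{h(y)}{\tau\sin by},\qquad h(y)=\tanh y+y\sech^2y .
\end{equation*}
So $F''$ has the sign of $Z=h'\sin by-bh\cos by$ on $0<y<\pi/b$. Direct differentiation gives $h''=-Rh$ and
\begin{equation}
Z'=(b^2-R)\,h\sin by,\qquad R=\Big(6-\frac{4y}{h}\Big)\sech^2y .
\end{equation}
Both $h/y$ and $\sech^2y$ decrease. Hence $R$ decreases from $R(0)=4$ as long as it is positive, and it never becomes positive again. Also $Z(0)=0$ and $Z(\pi/b)>0$. There are two cases.

If $\tau\ge\beta$, then $b^2\ge4$. So $Z>0$, $F$ is convex and $\check F=F$.

If $\tau<\beta$, then $Z'$ is first negative and then positive, and the same is true of $Z$. So $F$ is first concave and then convex, with $F'\to\infty$ at the right end point. This includes $T=0$, where $F'=1/(\tau\sin x)$. The function $\check F$ follows the tangent to $F$ through the origin up to the point of contact, and equals $F$ beyond it.

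In both cases $\check F(v)=v\min_{v\le v'\le2}F(v')/v'$. Writing $\operatorname{Re}D=\cos\theta$ with $0<\theta\le\pi$, we obtain the dephasing-dissipation relation
\begin{equation}
Q\ge(1-\cos\theta)\min_{\theta\le x\le\pi}\frac{x\tanh(\beta x/2\tau)}{\tau(1-\cos x)} .
\label{main}
\end{equation}
For $\tau\ge\hbar/k_BT$ the minimum is at $x=\theta$, and in ordinary units
\begin{equation}
Q\ge\frac{\hbar\theta}{\tau}\tanh\frac{\hbar\theta}{2k_BT\tau}.
\label{main2}
\end{equation}

To see that Eq.~(\ref{main}) is attained, let $x$ be the minimizer. Take a two-level bath with $\epsilon=x/\tau$ and
\begin{equation*}
e^{-i(H_B+X)\tau}=e^{iH_B\tau/2}e^{-i\alpha\sigma_x}e^{iH_B\tau/2}.
\end{equation*}
The sequence flips this bath with probability $p=\sin^2M\alpha$. The choice $p=(1-\cos\theta)/(1-\cos x)$ gives equality. Thus \emph{for every $T$, $\tau$, $M$ and echo signal $\operatorname{Re}D$, the right side of Eq.~(\ref{main}) is the exact minimum of the heat over all time-reversal invariant baths.}

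For the modulus of the decoherence factor we obtain the linear bound
\begin{equation}
1-|D|\le C\,Q,\qquad C=\sup_{0<x\le\pi}\frac{1-\cos x}{q(x)} .
\label{linear}
\end{equation}
This constant is also optimal, because the two-level bath has $Q=p\,q(x)$ and $1-|D|=p(1-\cos x)+O(p^2)$. The two cases above show that
\begin{equation}
C=k_BT\tau^2/\hbar^2\quad\text{if and only if}\quad\tau\ge\hbar/k_BT .
\end{equation}
For shorter spacing $C$ exceeds this value, and at $T=0$ it is $(\tau/\hbar)\max_x(1-\cos x)/x\approx0.72\,\tau/\hbar$. Quantum corrections to the optimal constant therefore set in exactly at $\tau=\hbar/k_BT$.

As an illustration, take a Hahn echo in the Ohmic bath $J(\omega)=\sum_j|\xi_j|^2\delta(\omega-\omega_j)=\gamma\omega e^{-\omega/\Gamma}$. Equations (\ref{LK}), (\ref{zj}) and (\ref{echo}) give
\begin{align*}
Q&=2\gamma\Gamma^3\tau^2/(1+\Gamma^2\tau^2),\\
-\ln|D|&=\int\mathcal N(d\omega)(1-\cos\omega\tau)\coth(\beta\omega/2).
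\end{align*}
As $\Gamma\to0$ the ratio $(1-|D|)/Q$ tends to $T\tau^2$. For $\tau\ge\beta$, no anharmonic or strongly coupled bath of this class destroys more coherence per unit heat than a slow Ohmic one.

\section{Dephasing under arbitrary pulse sequences}

For unequally spaced pulses Eq.~(\ref{echo}) fails, and the final heat no longer controls the echo. For example, apply pulses at $\tau/2$ and $3\tau/2$ during a time $2\tau$. Take a two-level bath with $H_B+X=\pi\sigma_x/\tau$ and $\epsilon\tau=\pi/2$. The two propagators are $-e^{\pm iH_B\tau}$, so the final heat vanishes. Yet $|D|=\tanh(\beta\epsilon/2)$ can be arbitrarily small.

In this example the bath absorbs heat and later returns it. We therefore use $Q_*$, the largest heat reached along either history at any time up to $t$. Time-reversal invariance is not assumed in this section.

For real $y$ one has $y-1+e^{-y}\ge y^2/(2+|y|)$. For $y\ge0$ this is equivalent to $\tanh(y/2)\le y/2$, and for $y<0$ the left side exceeds $y^2/2$. With Eq.~(\ref{J}), every history therefore satisfies
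\begin{equation}
\langle\psi|f(L)|\psi\rangle\le Q,\qquad f(w)=\frac{w^2}{2T+|w|}.
\label{f}
\end{equation}
At $T=0$ this is an equality.

We turn Eq.~(\ref{f}) into a speed limit. Let $\phi(s)$ and $\psi(s)$ be curves of unit vectors with $\phi(0)=\psi(0)$, on which $\langle f(L)\rangle\le Q_*$. Suppose that for some real $\kappa(s)$
\begin{equation}
\frac{d}{ds}\langle\phi|\psi\rangle=-i\kappa(s)\langle\phi|L|\psi\rangle .
\label{kappa}
\end{equation}
Put $\Delta=1-\operatorname{Re}\langle\phi|\psi\rangle$ and $\chi_\pm=\phi\pm\psi$, so that $\|\chi_-\|^2=2\Delta$. For $\eta>0$ and $\lambda=(\eta+\eta^{-1})/2$, expansion gives
\begin{multline*}
\lambda f\,(\lambda f+4T\eta)-w^2\\
=\frac{w^2}{(2T+|w|)^2}\Big[\frac{1-\eta^2}{2\eta}|w|-2T\eta\Big]^2\ge0 .
\end{multline*}
The Cauchy-Schwarz inequality in the spectral representation of $L$, followed by the parallelogram law, now yields
\begin{align*}
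2|\operatorname{Im}\langle\phi|L|\psi\rangle|&\le|\langle\chi_-|L|\chi_+\rangle|\\
&\le\tfrac12\langle\chi_-|\lambda f+4T\eta|\chi_-\rangle+\tfrac12\langle\chi_+|\lambda f|\chi_+\rangle\\
&\le Q_*/\eta+\eta\,(Q_*+4T\Delta).
\end{align*}
Minimizing over $\eta$ and using Eq.~(\ref{kappa}), we find
\begin{equation*}
|d\Delta/ds|\le|\kappa|\sqrt{Q_*^2+4TQ_*\Delta}.
\end{equation*}
Integration from $\Delta=0$ gives
\begin{equation}
\Delta\le Q_*(\ell+T\ell^2),\qquad\ell=\int|\kappa|\,ds .
\label{speed}
\end{equation}

Now take any refocusing sequence, that is, one in which each history spends the time $t/2$ in each level. At equal times the derivative of $\langle\psi'|\psi\rangle$ contains $X$, which the heat does not control. We remove $X$ by running the two histories on separate clocks.

If one history is in the level $|0\rangle$, we advance it alone, and Eq.~(\ref{kappa}) holds with $\kappa=\pm1$. If both are in $|1\rangle$, we advance them together, and $\kappa=0$. They spend equal total times in $|1\rangle$, so this procedure completes both histories, with $\ell=t/2+t/2$. Equation (\ref{speed}) then gives, in ordinary units,
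\begin{equation}
1-|D|\le1-\operatorname{Re}D\le\frac{Q_*t}{\hbar}+\frac{Q_*k_BT\,t^2}{\hbar^2}.
\label{general}
\end{equation}
\emph{This holds for every thermal bath, every coupling strength and every refocusing sequence, whatever the number of pulses.} The first term survives in the vacuum and the second is thermal.

The dependence on $t$ and $T$ cannot be improved. In a Hahn echo, a weakly coupled oscillator of frequency $x/\tau\le\pi/\tau$ has $Q_*=Q$, by Eq.~(\ref{zj}). By Eq.~(\ref{LK}), its ratio $(1-|D|)/Q$ comes arbitrarily close to $C$ for suitable $x$. Since $C\ge\max(T\tau^2,0.72\,\tau)$ and $t=2\tau$, Eq.~(\ref{general}) is within a factor $7$ of the best possible bound at all $t$ and $T$.

Finally we return to Eq.~(\ref{model}) with any number of levels and arbitrary real $g_n$. For a given history let $Y(s)=\int_0^sg$. Let $\hat g$ be the largest $g_n$ when $Y>0$ and the smallest when $Y<0$. We compare $\psi(s)$ with
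\begin{equation*}
\phi_Y=e^{-i(L+\hat gX)Y/\hat g}\,\Omega,\qquad\phi_0=\Omega .
\end{equation*}
This is the result of a run without pulses, of duration $0\le Y/\hat g\le t$. From here on $Q_*$ also includes these runs.

In the derivative of $\langle\phi_{Y(s)}|\psi(s)\rangle$ the terms in $X$ cancel, leaving Eq.~(\ref{kappa}) with $\kappa=1-g/\hat g\ge0$. (On an interval where $Y=0$ we have $g=0$ and $\kappa=1$.) Hence $\ell=t-Y(t)/\hat g\le t$, and
\begin{equation}
\|\psi-\phi_{Y(t)}\|^2\le2Q_*t(1+Tt).
\label{area}
\end{equation}
By the triangle inequality, any two histories with the same $Y(t)$ satisfy
\begin{equation}
1-|D|\le4Q_*t(1+Tt).
\end{equation}

Equation (\ref{area}) also applies to sequences that do not refocus. For the qubit, $\phi_Y=e^{-i(L+X)Y}\Omega$. Let $\Pi$ be the spectral distribution of $L+X$ in $\Omega$. Then every pulse sequence obeys
\begin{equation}
\Big|D-\int\Pi(d\nu)\,e^{-i\nu(Y-Y')}\Big|\le\sqrt{8Q_*t(1+Tt)}.
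\label{static}
\end{equation}
The integral is the signal produced by a static random frequency $\nu$, whose distribution does not depend on the sequence. For this coupling, Eq.~(\ref{static}) reduces at $Q_*=0$ to the equivalence with static noise found in Ref.~\cite{Popovic}, and it bounds the deviation at any nonzero heat.

\section{Conclusion with remarks}

We have shown that the separation of dephasing into vacuum and thermal parts does not depend on the bath being harmonic. It appears as the factorization (\ref{fact}) in free decay, and as the two terms of Eq.~(\ref{general}) under pulses. For equally spaced pulses, Eq.~(\ref{main}) gives the exact heat cost of a given echo signal.

Several ingredients have close relatives. Combining detailed balance with Jensen's inequality is the method of the thermodynamic uncertainty relations \cite{Merhav,Timpanaro} and of Salazar's bound on the generating function at real argument \cite{Salazar}. An echo probes an imaginary argument, where convexity holds only for $\tau\ge\beta$. At $T=0$, Eq.~(\ref{linear}) becomes a speed limit of Margolus-Levitin type \cite{ML}, with the constant of Ref.~\cite{Chau}. Existing rigorous bounds for dynamical decoupling \cite{Uhrig,Hahn} involve operator norms or the parameters of a boson model. Equation (\ref{general}) involves only heat, time and temperature, and so a measured echo decay certifies a minimum heating of an unknown bath.

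The results have limits. We have assumed ideal pulses and an initially thermal bath. In an anharmonic bath $\mathcal N$ may be negative at some frequencies and may depend on $T$. The inequality $D^{(T)}\le1$ therefore does not mean that a warmer bath always dephases faster, which is known to be false \cite{Montina}. The best constant in Eq.~(\ref{general}), determined here within a factor $7$, remains open.

\end{document}
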